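# Rational continuation and the complexity of gene tree probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the multispecies coalescent, every known general method for computing the probability of a gene tree topology takes exponential time, and whether this can be avoided has been an open problem. It is proved here that the computation is #P-hard. This holds even when the species tree is binary, one gene is sampled per species, and all branches have the same fixed length. The proof pads the sample with inert lineages, recovers the dependence on their number exactly from finitely many values, and evaluates it at sample sizes that are negative or infinite. It is also shown that the probability has a fully polynomial randomized approximation scheme for arbitrary gene trees and species trees.

## 1. Introduction

Likelihood methods for inferring species trees rest on the probability $P(G\mid S)$ that the multispecies coalescent on a species tree $S$ produces a gene tree with topology $G$. Degnan and Salter (2005) expressed this probability as a sum over coalescent histories. Wu (2012) replaced the sum by a recursion over ancestral configurations, but their number can still be exponential [Disanto and Rosenberg (2017)].

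Polynomial-time algorithms are known in the following cases:

- the coalescence times are given [Rannala and Yang (2003)], or their order is given [Stadler and Degnan (2012)];
- the number of species is fixed [Wu (2016)];
- $G$ is monophyletically concordant with $S$ [Truszkowski, Scornavacca and Pardi (2021)].

The last authors describe the general case as a fundamental open problem. They also note that the fast approximation of Pei and Wu (2017) has no guarantee and can be too small by many orders of magnitude. We know of no earlier hardness result, and of no efficient approximation with prescribed relative error. Three questions therefore arise.

1. Can $P(G\mid S)$ be computed exactly in polynomial time?
2. If not, is the difficulty caused only by polytomies, extreme branch lengths or large samples within species?
3. Can $P(G\mid S)$ be approximated efficiently with guaranteed accuracy?

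Theorem 3.1 answers the first two in the negative, unless every #P function is computable in polynomial time. Theorem 4.1 answers the third in the affirmative.

Our approach to the first two questions comes from Jenkins and Song (2012). The two-locus sampling probability factorizes when the recombination rate is infinite. They observed that it is also a rational function of that rate, so that finitely many coefficients determine it everywhere through a Padé approximant. The multispecies coalescent has no recombination rate, but we can create parameters with the same properties by adding lineages that are unable to coalesce until late. The resulting functions have polynomially bounded degree. We recover them exactly and continue them to points where the sum over histories collapses to a matching polynomial. The use of interpolation in counting reductions goes back to Valiant (1979); see also Vadhan (2001).

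For the third question, we approximate $P(G\mid S)$ by a pairing of two Lorentzian polynomials, one for each tree. The log-concavity on the gene tree side is related to that found by Stanley (1981) for linear extensions. We estimate the pairing with the down-up walk [Anari et al. (2019)], learning weights for defective states as in Jerrum, Sinclair and Vigoda (2004).

The transport argument used to analyze this walk (Lemmas 4.3 and 4.4) is not claimed as new. We recall it from recent work on counting common bases of two matroids, which we believe belongs to the same series of preprints as OpenAI (2026). Since we cannot give a precise reference and need a weighted version, we prove it in full.

Section 2 collects notation and known results. Section 3 treats exact computation, Section 4 treats approximation, and Section 5 contains the proofs.

## 2. Notation and review of previous work

For every integer $k$, put $\lambda_k=k(k-1)/2$. We write $z_{[c]}=z(z-1)\cdots(z-c+1)$.

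### 2.1. The multispecies coalescent

The gene tree $G$ is rooted and binary. It has $n\ge2$ labeled leaves, called genes, each assigned to a leaf of the rooted tree $S$. A *node* of $G$ always means an internal node, and $i_a$ is the number of nodes in the subtree rooted at $a$.

Each vertex of $S$ has a branch above it. The root branch is infinite. Every other branch $s$ has a length $\ell_s>0$, specified by the rational number $e^{-\ell_s}$ unless stated otherwise. Backward in time, each pair of lineages in a branch merges at rate one.

Let $\iota(a)$ be the lowest branch ancestral to all genes below $a$. A *ranked history* assigns each node $a$ to a branch at or above $\iota(a)$ and orders the nodes within each branch, so that every node precedes its parent.

In a branch of length $\ell$, the probability that $u$ lineages undergo a prescribed sequence of $c=u-j$ mergers, and no others, is

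$$
L_\ell(u,j)=e^{-\lambda_j\ell}\!\!\int_{0<t_1<\dots<t_c<\ell}\!\! e^{-\sum_l(u-l)t_l}\,dt
=\sum_{k=j}^u\frac{e^{-\lambda_k\ell}}{\prod_{j\le l\le u,\ l\ne k}(\lambda_l-\lambda_k)}. \tag{2.1}
$$

In the root branch, $j=1$ and $e^{-\lambda_1\ell}$ is read as $1$. If $u_s(h)$ lineages enter $s$ under the ranked history $h$ and $j_s(h)$ leave it, then

$$
P(G\mid S)=\sum_h\prod_sL_{\ell_s}\bigl(u_s(h),j_s(h)\bigr). \tag{2.2}
$$

In an infinite branch, $k$ lineages produce a given topology with probability

$$
\frac{2^{k-1}}{k!}\prod_a\frac1{i_a}, \tag{2.3}
$$

where the product is over the nodes of that topology. See Truszkowski, Scornavacca and Pardi (2021) for these standard formulas in equivalent forms.

### 2.2. Lorentzian polynomials

A set $\mathcal J$ of nonnegative integer vectors is *M-convex* if it has the following exchange property. Whenever $\mathbf a,\mathbf b\in\mathcal J$ and $a_i>b_i$, there is a $j$ with $a_j<b_j$ and $\mathbf a-\mathbf e_i+\mathbf e_j\in\mathcal J$.

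A homogeneous polynomial with nonnegative coefficients is *Lorentzian* if its support is M-convex and each of its partial derivatives of degree two has a Hessian with at most one positive eigenvalue.

**Theorem 2.1** [Brändén and Huh (2020)].

(i) *The Lorentzian property is preserved by products, by nonnegative linear substitutions, by derivatives in nonnegative directions, and by taking the multi-affine part.*

(ii) *Every Lorentzian polynomial is a limit of Lorentzian polynomials with all coefficients positive.*

(iii) *Let $\mathcal U$ be a family of subsets of a finite set, any two of which are nested or disjoint. For $U\in\mathcal U$, let $\psi_U$ be a convex function. Then, for every $d$, the polynomial*

$$\sum_{|X|=d}\exp\Bigl(-\sum_{U\in\mathcal U}\psi_U(|X\cap U|)\Bigr)\prod_{i\in X}z_i$$

*is Lorentzian.*

Part (iii) is their Theorem 3.14 applied to a laminar convex function, which is M-convex on sets of fixed size [Murota (2003), Section 6.3].

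## 3. Exact computation

Throughout this section, every finite branch has the same length $\ell$, and $x=e^{-\ell}$.

### 3.1. Rational continuation

Suppose that $\rho$ extra lineages pass through a branch without coalescing. Since $\lambda_{\rho+k}=\lambda_\rho+k\rho+\lambda_k$, formula (2.1) becomes $x^{\lambda_\rho}$ times a rational function of $\rho$ and $x^\rho$.

For a polynomial $F$, the series $\sum_\rho F(\rho,x^\rho)z^\rho$ is rational in $z$. It is therefore equal to a Padé approximant of finite order. Here the denominator is known in advance, and the recovery takes the following form.

**Lemma 3.1.** *Let $F(\rho,y)$ be a polynomial of degree less than $d$ in $\rho$ and less than $d'$ in $y$. The values $F(\rho,x^\rho)$, for $0\le\rho<dd'$, determine its coefficients through a linear system whose determinant has absolute value*

$$
\prod_{0\le b<d'}\Bigl(x^{b\lambda_d}\prod_{0\le a<d}a!\Bigr)\prod_{0\le b<b'<d'}(x^b-x^{b'})^{d^2}.
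$$

Once $F$ is known, we may take $\rho$ negative and choose $y$ independently of $\rho$.

### 3.2. A family of instances

Let $H$ be a cubic graph with $\nu$ vertices and edges $e_1,\dots,e_\mu$. Put $R=(5\nu+1)(6\nu+1)$. We use integer parameters

$$0\le\rho<R,\qquad \sigma>\nu R,\qquad \tau\ge0,\qquad q\ge0.$$

To *attach* one tree to another means to join them under a new root. A caterpillar is obtained by attaching leaves one at a time.

**The gene tree.** For each vertex $v$ and incident edge $e$, join two leaves $a_{ve}$ and $b_{ve}$ at an *incidence node*. Join the two incidence nodes of $e_i$ at an *edge node*, and then attach $q$ leaves one at a time. Call the result $T_i$.

Now take a caterpillar on $o_0,\dots,o_{\sigma-1}$ whose lowest node joins $o_0$ and $o_1$. Attach $T_1,\dots,T_\mu$ in order, and then attach $\tau$ further leaves one at a time. This is $G$. It has $n=n_0+\tau$ leaves, where $n_0=\sigma+(q+4)\mu$.

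**The species tree.** There is one species for each gene. Distribute $o_1,\dots,o_{\nu R}$ among the vertices of $H$, giving $R$ to each. For every $v$, form three caterpillars:

- $S_v^1$, on the three $a_{ve}$ and $\rho$ of the leaves given to $v$;
- $S_v^2$, on the three $b_{ve}$;
- $S_v^3$, on the other $R-\rho$ leaves given to $v$.

Put $S_v=((S_v^1,S_v^2),S_v^3)$. The *ingroup* is obtained by attaching the $S_v$ in a fixed order. The *outgroup* is a caterpillar on all remaining leaves, including $o_0$. The root of $S$ joins the two groups.

For $0\le c\le3$, define

$$
g_c(\rho,y)=c!\sum_{k=6-c}^6x^{\lambda_k}y^k\prod_{6-c\le l\le6,\ l\ne k}\frac2{(l-k)(2\rho+k+l-1)}.
$$

Below, $K$ ranges over sets of incidence and edge nodes that contain both children of each of their edge nodes. The set $J$ ranges over sets of incidence nodes in $K$, and $J_v$ is the part of $J$ at $v$.

**Lemma 3.2.** *There is an integer $N_0$, computable in polynomial time, such that*

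$$
P(G\mid S)=x^{N_0}\sum_{J\subseteq K}p(J,K)\,r(K)\prod_vg_{|J_v|}(\rho,x^\rho). \tag{3.1}
$$

*The factors have the following properties.*

(i) *The number $p(J,K)$ does not depend on $\rho,\sigma,\tau,q$. If $|J_v|=1$ for all $v$, then $p(J,J)$ is an explicit power of $x$ that does not depend on $J$.*

(ii) *With $c=|K|$,*

$$
r(K)=\frac{2^{n-c-1}(n_0-1-c)!}{(n-c)!\,(n-1-c)!\,(\sigma-1)!}\prod_{i=1}^\mu\frac{\varphi_i(K)}{\sigma+s_i(K)}. \tag{3.2}
$$

*Here $\varphi_i(K)$ and $s_i(K)$ do not depend on $\rho,\sigma,\tau$, and the $s_i(K)$ are distinct integers in $[0,(q+4)\mu)$.*

(iii) *If $K$ omits the edge node of $T_i$ and exactly $k$ of its incidence nodes, then $\varphi_i(K)=k!/(k+q+1)!$.*

### 3.3. The hardness theorem

Each padding parameter removes one obstacle in (3.1). Continuation to $\rho=-5$ forces at least one coalescence at every vertex. Continuation to a negative $\tau$ allows at most $\nu$ coalescences below the root branch. Finally, the contributions of the $T_i$ factorize at $\sigma=\infty$.

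**Theorem 3.1.** *Fix $\ell>0$ such that $\ell$ or $e^{-\ell}$ is rational. Consider binary species trees with one gene per species and all finite branches of length $\ell$. Given $G$, $S$ and an integer $p$ in unary, computing $P(G\mid S)$ to within $2^{-p}$ is #P-hard under polynomial-time Turing reductions. In particular, exact computation is #P-hard when $e^{-\ell}$ is rational.*

Terminal branches carry one lineage, so their lengths do not affect the probability. The theorem therefore also applies to ultrametric species trees with a common population size.

## 4. Approximation to arbitrary accuracy

We now allow arbitrary $G$ and $S$, and fix $\varepsilon\in(0,1)$.

### 4.1. Separating the two trees

Let $b$ be the number of branches of $S$, and set

$$
\xi=\frac{\varepsilon}{20b},\qquad\Lambda=\lceil n/\xi\rceil,\qquad D=\lceil n^3\Lambda/\xi\rceil,\qquad\delta_s=\frac{\min(\ell_s,\Lambda)}D .
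$$

Put *slots* at heights $\delta_s,2\delta_s,\dots,D\delta_s$ above the bottom of each branch $s$. They cut it into $D+1$ *segments*, the last of which may have length zero.

**Definition 4.1.** The *pipe* of a node $a$ consists of the branches from $\iota(a)$ up to, but excluding, $\iota(\text{parent of }a)$. The pipe of the root of $G$ continues through the root branch. A *cell* of $a$ is a pair consisting of $a$ and a slot in its pipe.

A *placement* maps the nodes injectively to cells. Each node must receive a cell of itself or of an ancestor, at a slot strictly below the slot of its parent.

Let $m$ be the number of cells. For a set $X$ of $n-1$ cells, let $\alpha(X)$ be the number of placements with image $X$. Define

$$
\beta(X)=\prod_{i\in X}\delta_{s(i)}\prod_\gamma\exp\bigl(-d_\gamma\lambda_{n_\gamma-|X\cap U_\gamma|}\bigr).
$$

Here $s(i)$ is the branch of cell $i$, and $\gamma$ runs over the finite segments. The segment $\gamma$ has length $d_\gamma$, there are $n_\gamma$ genes sampled below it, and $U_\gamma$ is the set of cells below it.

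**Lemma 4.1.** *The sum $\sum_X\alpha(X)\beta(X)$ is within a factor $e^{\varepsilon/4}$ of $P(G\mid S)$.*

Given $X$, let $k_a$ be $i_a$ minus the number of cells in $X$ that belong to nodes at or below $a$. For leaves, put $k_a=0$. Write $a'$ and $a''$ for the children of $a$, and $y^X=\prod_{i\in X}y_i$.

**Lemma 4.2.** (i) *If some $k_a<0$, then $\alpha(X)=0$. Otherwise*

$$\alpha(X)=\prod_a\binom{k_{a'}+k_{a''}}{k_{a'}}.$$

(ii) *For $0\le\theta\le1$, the polynomial*

$$
f_\theta(y,z)=\Bigl(\sum_{|X|=n-1}\alpha(X)y^X\Bigr)\Bigl(\sum_{|X|=n-1}\beta(X)^\theta z^{X^c}\Bigr)
$$

*is multi-affine and Lorentzian of degree $m$.*

The binomial factors in (i) are those of the concordant recursion of Truszkowski, Scornavacca and Pardi (2021). They apply here because every gene tree is concordant with its own system of pipes.

### 4.2. A Markov chain

Let $f$ be any multi-affine Lorentzian polynomial of degree $m\ge3$ in $2m$ variables. We call the variables *elements* and group them into $m$ pairs. For $f_\theta$, the pairs are $\{y_i,z_i\}$. Write $f(Y)$ for the coefficient indexed by a set $Y$ of elements.

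A *transversal* contains one element of each pair. A *defect of type $(i,j)$* contains no element of pair $i$, both elements of pair $j$, and one element of every other pair. Let $Z$ and $Z_{ij}$ be the sums of $f$ over these classes, and assume $Z>0$. For $f_1$, the number $Z$ is the sum in Lemma 4.1.

For a set $U$ of pairs and a set $F$ of elements outside them, put

$$[F]_U=\sum_Yf(F\cup Y),$$

where $Y$ chooses one element from each pair in $U$. We use $+$ and $-$ for insertion and deletion.

**Lemma 4.3.** *Suppose $|F|+|U|=m-1$. Let $a,b$ be distinct elements outside $F$ and the pairs of $U$, with $z_a=[F+a]_U>0$ and $z_b=[F+b]_U>0$. For a real function $g$ on $m$-sets, let $g_a$ and $g_b$ be its $f$-weighted averages over the sets in these two sums.*

*Let $W$ range over the sets $F\cup Y$. For $k\in U$, let $W+k$ denote $W$ with pair $k$ completed. Then, for all positive $\omega_e$ and all real $\kappa_W$,*

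$$
(g_a-g_b)^2\le\Bigl(\frac1{\omega_az_a}+\frac1{\omega_bz_b}+\sum_{k\in U}\frac{2[F+a+b]_{U-k}}{\omega_kz_az_b}\Bigr)
\sum_W\sum_{e\in\{a,b\}\cup U}\omega_ef(W+e)\bigl(g(W+e)-\kappa_W\bigr)^2 .
$$

**Lemma 4.4.** *For distinct $i,j,k$, we have $4Z_{ik}Z_{ki}\le Z^2$ and $Z_{ik}Z_{kj}\le ZZ_{ij}$.*

Fix $0<\eta\le1/(4m^2)$. Call positive multipliers $w_{ij}$ *balanced* if

$$\eta\le w_{ij}Z_{ij}/Z\le4\eta\qquad\text{whenever }Z_{ij}>0.$$

Let $\hat f$ equal $f$ on transversals, $w_{ij}f$ on defects of type $(i,j)$, and zero elsewhere. Let $\pi$ be the law proportional to $\hat f$, and let $\pi^\circ$ be $\pi$ conditioned on transversals.

One step of the chain deletes a uniformly chosen element, leaving a set $W$. It then inserts an element $e$ with probability proportional to $\hat f(W+e)$.

**Lemma 4.5.** *Suppose the multipliers are balanced and the initial law is at most $2\pi^\circ$. After $T$ steps, the law of the chain is within $6(m^3/(\eta T))^{1/4}$ of $\pi$ in total variation.*

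### 4.3. The approximation theorem

At $\theta=0$, all required sums can be computed by dynamic programming on $G$. Raising $\theta$ to $1$ in small steps gives the following result.

**Theorem 4.1.** *There is a randomized algorithm that, given any $G$, $S$ and $\varepsilon\in(0,1)$, returns $\widehat P$ satisfying*

$$|\widehat P-P(G\mid S)|\le\varepsilon P(G\mid S)$$

*with probability at least $3/4$. Its running time is polynomial in the input size and $1/\varepsilon$.*

Taking medians and summing over rootings extends the result to unrooted gene trees. The running time that we prove has high degree, and we make no claim about performance in practice.

## 5. Proofs

### 5.1. Proof of Lemma 3.1

The columns of the system are $(\rho^az^\rho)_\rho$, evaluated at $z=x^b$. Now $\rho^az^\rho=(z\partial_z)^az^\rho$, which is $z^a\partial_z^az^\rho$ plus a combination of lower derivatives. Column operations therefore give the confluent Vandermonde matrix, with column $(a,b)$ multiplied by $x^{ab}$. The classical formula for its determinant proves the claim. ∎

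### 5.2. Proof of Lemma 3.2

Every node of $G$ lies above both $o_0$ and $o_1$, or above both leaves of an incidence node. Hence no node can occur in $S_v^1$, $S_v^2$, $S_v^3$ or the outgroup, including the branches immediately above them. These branches contribute an explicit power of $x$. Within the ingroup, only incidence and edge nodes can occur.

The branch above $(S_v^1,S_v^2)$ receives $\rho+6$ lineages. Only the three incidence nodes at $v$ can occur there. By (2.1), a given set of $c$ of them occurs, with no other merger, with probability

$$c!\,L_\ell(\rho+6,\rho+6-c)=x^{\lambda_\rho}g_c(\rho,x^\rho).$$

Let $J$ be the set of nodes occurring in these $\nu$ branches. Let $p(J,K)$ be the conditional probability that the mergers in the remaining ingroup branches, including the branch above the ingroup, are exactly $K\setminus J$.

The leaf set of each $S_v$ and the way the $S_v$ are joined do not depend on the parameters. Hence neither does $p(J,K)$. If all $|J_v|=1$ and $K=J$, a branch above $i$ of the $S_v$ carries $i(R+5)$ lineages throughout. This proves (i).

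Let $r(K)$ be the probability of completing $G$ in the root branch. Apply (2.3) to the tree with $n-c$ leaves obtained by collapsing $K$. Its subtree sizes are as follows.

- The initial caterpillar has sizes $1,\dots,\sigma-1$.
- The node attaching $T_i$ has size $\sigma+s_i(K)$, where $s_i(K)=-1+\sum_{j\le i}(q+4-|K\cap T_j|)$. These sizes increase strictly with $i$.
- The last $\tau$ nodes have sizes $n_0-c,\dots,n-1-c$.

Let $\varphi_i(K)$ be the product of the reciprocal sizes of the remaining nodes of $T_i$. This gives (3.2). In case (iii), the remaining incidence nodes have size $1$, and the other nodes have sizes $k+1,\dots,k+q+1$. ∎

### 5.3. Proof of Theorem 3.1

Counting perfect matchings in cubic bipartite graphs is #P-complete [Dagum and Luby (1992)]. Let $H$ be such a graph. Suppose first that $x$ is rational and that exact probabilities are available.

*Step 1: continuation in $\rho$.* Fix $q,\sigma,\tau$, and put $\Delta(\rho)=\prod_{i=6}^{10}(2\rho+i)$. Each $\Delta g_c$ is a polynomial of degree at most $5$ in $\rho$ and at most $6$ in $y$. Hence

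$$F(\rho,y)=\sum_{J\subseteq K}p(J,K)r(K)\prod_v(\Delta g_{|J_v|})(\rho,y)$$

has degrees at most $5\nu$ and $6\nu$. By (3.1), the oracle supplies $F(\rho,x^\rho)$ for $0\le\rho<R$. Lemma 3.1 then gives $F$.

Put $\gamma_c=(\Delta g_c)(-5,1)$. We have

$$g_0=x^{15}y^6,\qquad g_1=\frac{x^{10}y^5-x^{15}y^6}{\rho+5},$$

so $\gamma_0=0$ and $\gamma_1=48(x^{10}-x^{15})\ne0$. Therefore

$$
F(-5,1)=\sum_{J\subseteq K:\ J_v\ne\emptyset\ \forall v}p(J,K)r(K)\prod_v\gamma_{|J_v|}. \tag{5.1}
$$

*Step 2: continuation in $\tau$.* Multiply (5.1) by $2^{-n}n!(n-1)!$. By (3.2), a term with $|K|=c$ now depends on $\tau$ only through $n_{[c]}(n-1)_{[c]}$. Since $c\le3\mu$, the sum is a polynomial in $n$ of degree at most $6\mu$. Recover it from $6\mu+1$ values of $\tau$, and evaluate it at $n=\nu+1$.

All terms with $c>\nu$ vanish. In every remaining term of (5.1), $K=J$ and $J$ selects exactly one incident edge at each vertex. After dividing by known nonzero factors, we obtain

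$$
E(\sigma)=\sum_J\prod_{i=1}^\mu\frac{\varphi_i(J)}{\sigma+s_i(J)},
$$

where $J$ runs over these selections.

*Step 3: continuation in $\sigma$.* The product $E(\sigma)\prod_{0\le s<(q+4)\mu}(\sigma+s)$ is a polynomial of degree $(q+3)\mu$. Recover it from $(q+3)\mu+1$ consecutive admissible values of $\sigma$. Its leading coefficient is

$$\lim_{\sigma\to\infty}\sigma^\mu E(\sigma)=\sum_J\prod_i\varphi_i(J).$$

*Step 4: matchings.* An edge selected by zero, one or two of its ends has weight $2/(q+3)!$, $1/(q+2)!$ or $1/(q+1)!$, respectively. Let $e(J)$ be the number of edges selected by both ends, and put $\vartheta=(q+1)/(q+3)$. Then

$$
\prod_i\varphi_i(J)=\Bigl(\frac2{(q+3)!}\Bigr)^\mu\Bigl(\frac{q+3}2\Bigr)^\nu(1+\vartheta)^{e(J)}.
$$

Expanding the last factor gives

$$\sum_J(1+\vartheta)^{e(J)}=\sum_{\mathcal M}\vartheta^{|\mathcal M|}3^{\nu-2|\mathcal M|},$$

where $\mathcal M$ runs over the matchings of $H$. The values $q=0,\dots,\nu/2$ determine this polynomial in $\vartheta$. Its coefficient of $\vartheta^{\nu/2}$ is the number of perfect matchings. We have used polynomially many instances, each with $O(\nu^3)$ leaves.

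*Finite precision.* All four steps are linear in the oracle values, and the identities hold for every real $x\in(0,1)$. The coefficients of the resulting linear combination are formed from rationals of polynomial bit length, powers of $x$ with polynomially bounded exponents, $\gamma_1^{-\nu}$, and entries of the inverse matrix in Lemma 3.1.

Since $x$ is fixed, the determinant in that lemma has absolute value at least $2^{-\mathrm{poly}(\nu)}$. By Cramer's rule, all coefficients are bounded by $2^{\mathrm{poly}(\nu)}$ and can be computed to polynomially many bits in polynomial time. A polynomially large $p$ therefore determines the integer answer by rounding. ∎

### 5.4. Proof of Lemma 4.1

Fix a branch $s$ and integers $1\le j\le u\le n$. Write $\ell=\ell_s$, $\delta=\delta_s$ and $c=u-j$. Let $I(v)$ be the integral in (2.1) with upper limit $v$. Let $\Sigma^<(D')$ and $\Sigma^\le(D')$ be the sums of

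$$\delta^c\exp\Bigl(-\sum_l(u-l)i_l\delta\Bigr)$$

over strictly and weakly increasing sequences $(i_l)$ in $\{1,\dots,D'\}$, respectively.

In terms of the gaps $t_l-t_{l-1}$, the integrand is proportional to the density of $c$ independent exponentials with rates at least one. Markov's inequality gives

$$(1-\xi)I(\ell)\le I(D\delta)\le I(\ell).$$

Rescaling gives $I(\kappa v)\le\kappa^nI(v)$ for $\kappa\ge1$. Since $n^3\delta\le\xi$, we also have

$$
\Sigma^<(D')\le I(D'\delta)\le e^\xi\Sigma^\le(D'),\qquad\Sigma^\le(D')\le e^\xi\Sigma^<(D'+n).
$$

The first two inequalities follow by rounding times up to multiples of $\delta$. The last follows by replacing $i_l$ with $i_l+l-1$. Combining these bounds yields

$$
e^{-2\xi}(1-n/D)^n(1-\xi)I(\ell)\le\Sigma^<(D)\le\Sigma^\le(D)\le e^\xi(1+n/D)^nI(\ell).
$$

As $n^2/D\le\xi$, both sums are within a factor $e^{5\xi}$ of $I(\ell)$.

The pipes of a node and its ancestors partition the branches available to that node. Consequently, ranked histories equipped with strictly increasing slots in each branch map injectively to placements. Conversely, break ties in a placement by a fixed order on the nodes. This maps placements injectively to ranked histories equipped with weakly increasing slots.

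Under both maps, $\beta$ is the product over branches of $e^{-\lambda_j\ell}$ times the summand above. Comparison with (2.2) bounds the total error by a factor $e^{5b\xi}=e^{\varepsilon/4}$. ∎

### 5.5. Proof of Lemma 4.2

Consider the cells of $X$ that belong to nodes at or below $a$. Let $N_a$ count the ways to fill these cells with nodes of the subtree at $a$, and to list the other $k_a$ nodes in a queue after them, obeying the rules of a placement. For a leaf, put $N_a=1$.

If $k_a<0$, then $N_a=0$. Otherwise, the occupied cells of $a$ followed by its queue form one ordered list. This list is an arbitrary interleaving of the queues of $a'$ and $a''$, followed by $a$. Thus

$$N_a=N_{a'}N_{a''}\binom{k_{a'}+k_{a''}}{k_{a'}},$$

which proves (i).

Let $Y_a$ be the sum of the variables $y_i$ over the cells of $a$. Put $\Phi_a=1$ for leaves, and define

$$
\Phi_a(y,\zeta)=\int_0^{\zeta+Y_a}\Phi_{a'}(y,t)\Phi_{a''}(y,t)\,dt .
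$$

By the recursion for $N_a$, the coefficient of $y^X\zeta^{k_a}/k_a!$ in $\Phi_a$ is $N_a$, for every set $X$ of cells at or below $a$. Hence $\sum_X\alpha(X)y^X$ is the multi-affine part of $\Phi_{\mathrm{root}}(y,0)$.

We claim that if $h(y,\zeta)$ is Lorentzian, then so is $\int_0^\zeta h(y,t)\,dt$. Its support is a translate of the support of $h$, and so is M-convex. Consider one of its partial derivatives of degree two. If the derivative involves $\partial_\zeta$, it is a partial derivative of $h$. Otherwise it is $\zeta$ times a linear form, and its Hessian has at most one positive eigenvalue. This proves the claim.

By induction and Theorem 2.1(i), the first factor of $f_\theta$ is Lorentzian.

The sets $U_\gamma$, together with the singletons, are pairwise nested or disjoint. Moreover, $-\theta\log\beta(X)$ is a sum of convex functions of the sizes of their intersections with $X^c$. The second factor is therefore Lorentzian by Theorem 2.1(iii), and so is the product. ∎

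### 5.6. Proof of Lemma 4.3

Both sides are continuous in $f$. By Theorem 2.1(i) and (ii), we may assume that $f$ is positive on all $m$-sets.

We choose elements from the pairs of $U$ in a fixed order, which gives a binary tree of choices. At a vertex of this tree, let $F'$ be $F$ together with the chosen elements, and let $U'$ be the set of unprocessed pairs. We construct a vector $h$, indexed by $a$, $b$ and the rejected elements, such that

$$
\sum_eh(e)[F'+e]_{U'}=0. \tag{5.2}
$$

At the root, put $h(a)=1/z_a$ and $h(b)=-1/z_b$. Suppose that the next pair is $k=\{u,u'\}$, and set

$$
d=\sum_eh(e)[F'+u+e]_{U'-k},\qquad \zeta=[F'+u+u']_{U'-k}.
$$

By (5.2), replacing $u$ by $u'$ in the first sum gives $-d$. Both children inherit $h$. The child choosing $u$ also sets $h(u')=-d/\zeta$, and the child choosing $u'$ sets $h(u)=d/\zeta$. This preserves (5.2).

The leaves of the tree are the sets $W$. Write $h_W$ for the vector at $W$, indexing each rejected element by its pair. Every set $W+k$ arises from two leaves, with opposite coefficients. Using (5.2) at each leaf, we obtain

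$$
g_a-g_b=\sum_W\sum_eh_W(e)f(W+e)\bigl(g(W+e)-\kappa_W\bigr).
$$

For $e=a$ or $b$, we have $\sum_Wh_W(e)^2f(W+e)=1/z_e$. By the Cauchy–Schwarz inequality, it remains to show that

$$
\sum_Wh_W(k)^2f(W+k)\le\frac{2[F+a+b]_{U-k}}{z_az_b},\qquad k\in U. \tag{5.3}
$$

The left side is the sum of $2d^2/\zeta$ over the vertices at which $k$ is processed. At any vertex with $k\in U'$, define

$$
Q=\sum_{e\ne e'}h(e)h(e')[F'+e+e']_{U'-k},
$$

where the sum is over ordered pairs. At the root, $-Q$ is the right side of (5.3).

When a pair $\{v,v'\}$ other than $k$ is processed, the values of $Q$ at the two children add up to its value at the parent. Indeed, the terms in the old coordinates add up by the definition of the brackets. The terms containing a new coordinate involve the same bracket $[F'+v+v'+e]$ in both children, with opposite signs. It therefore suffices to prove $2d^2/\zeta\le-Q$ at each vertex where $k=\{u,u'\}$ is processed.

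Let $A$ be the symmetric matrix with zero diagonal and entries $[F'+e+e']_{U'-k}$, indexed by $u$, $u'$ and the coordinates of $h$. It is a principal submatrix of the Hessian of a Lorentzian quadratic. To obtain this quadratic, differentiate $f$ in the elements of $F'$. Then, for each pair of $U'-k$, apply the sum of its two partial derivatives and set its variables to zero. Thus $A$ has at most one positive eigenvalue.

Extend $h$ by zeros, and put

$$\mathbf p=\mathbf e_u+\mathbf e_{u'},\qquad\mathbf v=h+\frac d\zeta(\mathbf e_u-\mathbf e_{u'}).$$

Then $\mathbf p^{\mathsf T}A\mathbf p=2\zeta>0$, and $\mathbf p^{\mathsf T}A\mathbf v=0$ by (5.2). It follows that

$$0\ge\mathbf v^{\mathsf T}A\mathbf v=Q+2d^2/\zeta .\qquad∎$$

### 5.7. Proof of Lemma 4.4

By continuity, assume again that $f$ is positive on all $m$-sets. Eliminate every pair other than $i,j,k$ by the operation just used. Identify the two variables within each remaining pair, and differentiate once in the variable of pair $j$. The result is a Lorentzian quadratic whose Hessian, in the order $i,k,j$, is

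$$
\begin{pmatrix}2Z_{ki}&Z&2Z_{kj}\\ Z&2Z_{ik}&2Z_{ij}\\ 2Z_{kj}&2Z_{ij}&0\end{pmatrix}.
$$

This matrix has exactly one positive eigenvalue. Its leading $2\times2$ minor is therefore nonpositive, which is the first inequality. Its determinant,

$$8\bigl(ZZ_{ij}Z_{kj}-Z_{ki}Z_{ij}^2-Z_{ik}Z_{kj}^2\bigr),$$

is nonnegative, which gives the second. ∎

### 5.8. Proof of Lemma 4.5

Put $\psi=m^3/(\eta T)$. We may assume $\psi\le1$. The transition operator $\mathsf P$ is a conditional expectation followed by its adjoint, so it is self-adjoint on $L^2(\pi)$ with spectrum in $[0,1]$.

Fix an event $B$, and let $g=\mathsf P^T\mathbf 1_B$, which takes values in $[0,1]$. For each $(m-1)$-set $W$, put

$$V_W=\min_\kappa\sum_e\hat f(W+e)\bigl(g(W+e)-\kappa\bigr)^2.$$

The total mass of $\hat f$ is at most $2Z$, and $t^{2T}(1-t)\le1/(2T)$ on $[0,1]$. Hence

$$
\sum_WV_W\le2mZ\,\langle g,(I-\mathsf P)g\rangle_\pi\le mZ/T. \tag{5.4}
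$$

We apply Lemma 4.3 with each $\omega_e$ equal to the multiplier of $W+e$, and with $\kappa_W$ attaining the minimum in $V_W$. When $Z_{ik}=0$, the multiplier $w_{ik}$ does not affect $\hat f$, and we let it tend to infinity. Thus $1/w_{ik}\le Z_{ik}/(\eta Z)$ in all cases.

*Variance on transversals.* Reveal a sample from $\pi^\circ$ one pair at a time. Let $F$ be the choices before pair $i=\{a,b\}$, and let $U$ be the set of later pairs. Orthogonality of martingale increments gives

$$
Z\operatorname{Var}_{\pi^\circ}g=\sum_{i,F:\ z_az_b>0}\frac{z_az_b}{z_a+z_b}(g_a-g_b)^2.
$$

Since $(g_a-g_b)^2\le|g_a-g_b|$, Lemma 4.3 bounds each term by $\frac12(C_FV_F)^{1/2}$. Here $V_F$ is the sum of the $V_W$ over the sets $W$ of that lemma, and

$$C_F=z_a+z_b+2\sum_{k\in U}\frac{[F+a+b]_{U-k}}{w_{ik}}.$$

Different $(i,F)$ use different sets $W$. By Lemma 4.4,

$$\sum_{i,F}C_F\le mZ+2\sum_{i<k}\frac{Z_{ki}Z_{ik}}{\eta Z}\le\frac{2m^2Z}\eta.$$

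The Cauchy–Schwarz inequality and (5.4) now give $\operatorname{Var}_{\pi^\circ}g\le\psi^{1/2}$. Consequently,

$$
|\chi(g)-\pi^\circ(g)|\le2\psi^{1/4}\qquad\text{for every law }\chi\le4\pi^\circ. \tag{5.5}
$$

*Means on defects.* Suppose $Z_{ij}>0$, and let $U$ consist of all pairs except $i$ and $j$. Choose $b$ in pair $i$ and $v$ in pair $j$ with $[\{b,v\}]_U\ge Z/4$. Take $F=\{v\}$, and let $a$ be the partner of $v$. Then $z_a=Z_{ij}$ and $z_b\ge Z/4$, and $g_a$ is the mean of $g$ over defects of type $(i,j)$.

By Lemma 4.4, the first factor in Lemma 4.3 is at most

$$
\frac1{\eta Z}+\frac4Z+\sum_{k\in U}\frac{8Z_{kj}Z_{ik}}{\eta Z^2Z_{ij}}\le\frac{8m}{\eta Z}.
$$

Together with (5.4), this gives $|g_a-g_b|\le2\psi^{1/4}$. By (5.5), we also have $|g_b-\pi^\circ(g)|\le2\psi^{1/4}$.

Averaging over all classes yields $|\pi(g)-\pi^\circ(g)|\le4\psi^{1/4}$. Finally, apply (5.5) to the initial law and note that $\pi(g)=\pi(B)$. ∎

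### 5.9. Proof of Theorem 4.1

For every $X$,

$$|\log\beta(X)|\le n\max_s|\log\delta_s|+n^2\Bigl(\Lambda+\sum_{s\text{ finite}}\ell_s\Bigr).$$

The right side is polynomially bounded. Choose a polynomially bounded positive integer $M$ that is at least eight times this bound, and put $\eta=1/(8m^2M)$.

At stage $r=0,\dots,M$ we use $f^{(r)}=f_{r/M}$, with associated quantities $Z^{(r)}$, $Z^{(r)}_{ij}$, $\pi_r$ and $\pi_r^\circ$. All stages have the same support, and coefficients at consecutive stages differ by a factor of at most $e^{1/8}$. This has two consequences.

- We have $\pi_{r-1}^\circ\le2\pi_r^\circ$.
- If $Z_{ij}^{(r-1)}/Z^{(r-1)}$ is estimated within a factor $e^{1/4}$, then $2\eta$ divided by the estimate is a balanced multiplier at stage $r$.

*Stage zero.* Let $m_a$ be the number of cells of $a$. By Lemma 4.2(i),

$$
Z^{(0)}=\sum_{(k_a)}\prod_a\binom{m_a}{k_{a'}+k_{a''}+1-k_a}\binom{k_{a'}+k_{a''}}{k_{a'}},
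$$

where $0\le k_a<n$ and $k_{\mathrm{root}}=0$. Dynamic programming on $G$ evaluates this sum and samples from $\pi_0^\circ$. It also evaluates $Z_{ij}^{(0)}=\sum_{X\ni j,\ X\not\ni i}\alpha(X)$, since requiring or forbidding a cell only changes the first binomial factor at its node. We thus know which defect types occur, and we have balanced multipliers for stage one.

*Later stages.* Suppose that the multipliers are balanced up to stage $r$. A *run* starts with a sample from $\pi_0^\circ$. For $l=1,\dots,r$, it aborts if its current state is not a transversal, and otherwise performs $T$ steps of the chain of stage $l$.

Compare this with an *ideal run*, which survives with probability $\prod_{1\le l<r}\pi_l(\text{transversals})$ and then has law $\pi_r$. Each factor in this product is at least $1-4\eta m^2=1-1/(2M)$, so the survival probability is at least $1/2$. By Lemma 4.5 and induction on $l$, the outcome of a run is within $6M(m^3/(\eta T))^{1/4}$ of the ideal outcome in total variation.

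An ideal run ends at a transversal with probability at least $1/4$. It ends in each occurring defect type with probability at least $\eta/4$. Consider also the variable that equals $f^{(r-1)}/f^{(r)}$ at a final transversal and zero otherwise. It is at most $2$ and has mean at least $1/5$.

By Hoeffding's inequality, a polynomial number $N$ of independent ideal runs estimates all these means within a factor $e^{\varepsilon/(8M)}$, except with probability $1/(8M)$. Taking ratios and dividing by the known multipliers gives $Z_{ij}^{(r)}/Z^{(r)}$ and $Z^{(r-1)}/Z^{(r)}$ within a factor $e^{\varepsilon/(4M)}$. The former estimates supply balanced multipliers for the next stage.

*Total error.* The number $N$ does not depend on $T$. Choose a polynomially large $T$ such that

$$6NM^2\bigl(m^3/(\eta T)\bigr)^{1/4}\le1/16.$$

Up to the first inaccurate stage, all runs can then be coupled to ideal runs, except with probability $1/16$. The coefficients are explicit by Lemma 4.2. Evaluating them and sampling with polynomially many bits costs at most a further $1/16$ in probability and a factor $e^{\varepsilon/8}$ in the output.

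With probability at least $3/4$, the value $Z^{(0)}$ and the estimated ratios therefore give $Z^{(M)}$ within a factor $e^{3\varepsilon/8}$. By Lemma 4.1, this estimate is within a factor $e^{5\varepsilon/8}\le1+\varepsilon$ of $P(G\mid S)$. ∎
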